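\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\newcommand{\crn}{{\rm cr}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{The leading constant in the crossing number of hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1973 Erd\H{o}s and Guy proposed a formula with leading term $\frac{5}{32}4^n$ for the crossing number $\crn(Q_n)$ of the $n$-dimensional hypercube. This leading term is now known to be too large. We prove that there is a computable constant $\gamma$ such that
$\crn(Q_n)=\big(\gamma+O(\frac{\ln^2 n}{n})\big)4^n$. We also prove that $\gamma>\frac1{16}$. The best published lower bound for the coefficient of $4^n$ was $\frac1{20}$, and $\frac1{16}$ is what the classical embedding method yields from the recently proved Harary--Hill conjecture. The value of $\gamma$ remains open.
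\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crn(G)$ of a graph $G$ is the least number of edge crossings with which $G$ can be drawn in the plane. For the hypercube $Q_n$ it has been studied for more than fifty years. The only known values are $\crn(Q_n)=0$ for $n\le 3$ and $\crn(Q_4)=8$ (see \cite{DR} and the survey \cite{CHN}).

Following an announcement of Eggleton and Guy \cite{EgG}, Erd\H{o}s and Guy \cite{EG} conjectured that
\begin{equation}\label{eq:EG}
\crn(Q_n)=\frac{5}{32}4^n-\Big\lfloor\frac{n^2+1}{2}\Big\rfloor 2^{n-2}.
\end{equation}
Madej \cite{Madej} drew $Q_n$ with $(\frac16+o(1))4^n$ crossings, and Faria, de Figueiredo, S\'ykora and Vr\v{t}o \cite{FFSV} attained the right side of \eqref{eq:EG}. Yang, Wang, Wang and Zhou \cite{YWWZ} then refuted the conjecture for all $n\ge7$. Their drawings lower even the leading coefficient:
\begin{equation}\label{eq:YWWZ}
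\crn(Q_n)\le\Big(\frac{26695}{172032}+o(1)\Big)4^n .
\end{equation}
All these drawings are recursive, each being obtained by blowing up a drawing of a smaller cube.

Less is known from below. In 1993 S\'ykora and Vr\v{t}o \cite{SV} proved $\crn(Q_n)\ge(\frac1{20}-o(1))4^n$ by the embedding method of Leighton \cite{Leighton}. With $N=2^n$, the edges of the complete graph $K_N$ can be routed along paths of $Q_n$ so that $N/2$ paths use each edge, and this gives
\begin{equation}\label{eq:embed}
\crn(K_N)\le \frac{N^2}{4}\,\crn(Q_n)+o(N^4).
\end{equation}
The Harary--Hill conjecture on $\crn(K_N)$ was recently proved by OpenAI \cite{OpenAI}; see also \cite{Balko,Salazar,SS}. With it, \eqref{eq:embed} immediately gives the coefficient $\frac1{16}$. Neither ingredient can now be improved: $\crn(K_N)$ is known exactly, and in any routing $N^2/4$ paths must use the $N/2$ edges of a given direction.

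The failure of \eqref{eq:EG} leaves two basic questions. Is there a correct leading coefficient, and how well do small cubes determine it? Does the embedding method give its value? We answer both.

\begin{theorem}\label{thm:main}
There are constants $\gamma$ and $C$ such that, for every $n\ge2$,
$$\gamma\,4^n-(n^2+n+3)\,2^{n-3}\ \le\ \crn(Q_n)\ \le\ \gamma\,4^n+C\,\frac{\ln^2 n}{n}\,4^n .$$
Moreover,
$$\frac1{16}<\gamma\le\frac{26695}{172032}.$$
\end{theorem}

The left inequality, and with it the bare existence of $\lim \crn(Q_n)/4^n$, follows easily from the known doubling construction, although we have not seen it stated. The upper bound on $\gamma$ is \eqref{eq:YWWZ}. The two new assertions are the right inequality and $\gamma>\frac1{16}$.

The right inequality rests on a converse of doubling, namely $\crn(Q_n)\ge(4-O(\frac{\ln^2n}{n^2}))\,\crn(Q_{n-1})$. Counting crossings in facets gives only a factor close to $2$. The converse shows that $\gamma$ is computable, and that repeatedly doubling an optimal drawing of one fixed large cube is nearly optimal in all higher dimensions. The closest earlier result of this type that we know is the theorem of Dvo\v{r}\'ak and Mohar \cite{DM} that limit crossing numbers of periodic graphs are computable; our method is different.

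The inequality $\gamma>\frac1{16}$ shows that \eqref{eq:embed} loses a positive proportion of the crossings. Our margin over $\frac1{16}$ is extremely small, and we do not determine $\gamma$. We return to this in the concluding section.

\section{Notation}

A drawing is \emph{good} if edges are simple curves, adjacent edges meet only at their common end, any other two edges meet in at most one point and cross there, and no point is interior to three edges. Every drawing can be made good without adding crossings. We write $\nu(D)$ for the number of crossings of a drawing $D$. In a good drawing, $\X(e)$ denotes the set of edges that cross the edge $e$, and for a path $P$ we put
$$\ell(P)=\sum_{e\in E(P)}|\X(e)|.$$

Let $[n]=\{1,\dots,n\}$. The vertex set of $Q_n$ is $\{0,1\}^n$. For a vertex $x$ and $B\subseteq[n]$, let $x\oplus B$ be obtained from $x$ by changing the coordinates in $B$. The edges of \emph{direction} $i$ join $x$ to $x\oplus\{i\}$. Thus $Q_n$ has $N=2^n$ vertices and $m=nN/2$ edges.

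The letter $S$ always denotes a two-element subset $\{i,j\}$ of $[n]$, and $\chi_S(x)=(-1)^{x_i+x_j}$. Norms of functions on $\{0,1\}^n$ refer to the uniform probability measure, so the functions $\chi_S$ are orthonormal. A \emph{$\frac18$-random set} contains each element of $[n]$ independently with probability $\frac18$.

We shall use five known results.

\begin{lemma}[Pach and T\'oth \cite{PT}, Haussler \cite{Haussler}]\label{lem:pack}
There is an absolute constant $\kappa>0$ with the following property. For every good drawing of $Q_n$ and every $0<\delta\le\frac12$, there are edges $e_1,\dots,e_M$ with $M\le\delta^{-\kappa}$ such that each edge $e$ satisfies $|\X(e)\bigtriangleup\X(e_t)|\le\delta m$ for some $t$.
\end{lemma}

\begin{proof}
Pach and T\'oth proved that there is an absolute constant $d$ such that, in the intersection graph of any family of curves that pairwise have at most one common point, the neighborhoods form a set system of VC-dimension at most $d$ (see also \cite[Section 4]{FPS}). After shortening every edge slightly at both ends, this applies to the sets $\X(e)$. Haussler's packing lemma says that a family of subsets of an $m$-set, with VC-dimension at most $d$ and with all pairwise symmetric differences larger than $\delta m$, has $O_d(\delta^{-d})$ members. Take a maximal such family among the sets $\X(e)$.
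\end{proof}

\begin{lemma}[Bonami \cite{Bonami}; see {\cite[Section 9.5]{OD}}]\label{lem:hyper}
\
\begin{itemize}
\item[\rm(i)] If $g$ is a real linear combination of the functions $\chi_S$ and $q\ge2$, then $\|g\|_q\le(q-1)\|g\|_2$.
\item[\rm(ii)] Let $x$ be a uniformly random vertex and $B$ an independent $\frac18$-random set. Then every $U\subseteq\{0,1\}^n$ satisfies $\Pr(x\in U,\ x\oplus B\in U)\le(|U|/N)^{8/7}$.
\end{itemize}
\end{lemma}

Part (ii) is the small-set expansion theorem with correlation $\rho=\frac34$, the exponent being $2/(1+\rho)$.

\begin{lemma}[Djidjev \cite{Djidjev}; Aleksandrov, Djidjev, Guo and Maheshwari \cite{ADGM}]\label{lem:sep}
There is an absolute constant $c_0$ with the following property. Suppose that the vertices of a planar graph have nonnegative weights with sum $1$ and nonnegative costs $c(v)$. For every $0<t<1$ there is a vertex set $Z$ with
$$\sum_{z\in Z}c(z)\le c_0\Big(\frac1t\sum_v c(v)^2\Big)^{1/2}$$
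whose removal leaves only components of weight at most $t$.
\end{lemma}

\begin{lemma}[Hanani--Tutte; see \cite{Tutte}]\label{lem:K5}
In every drawing of $K_5$, good or not, some two edges without a common end cross.
\end{lemma}

\begin{lemma}[OpenAI \cite{OpenAI}]\label{lem:HH}
$\crn(K_N)=\frac14\lfloor\frac N2\rfloor\lfloor\frac{N-1}2\rfloor\lfloor\frac{N-2}2\rfloor\lfloor\frac{N-3}2\rfloor$ for every $N\geq 1$.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}

Starting from a drawing of $Q_n$, we construct a drawing of $Q_{n+1}$ in Subsection 3.1, a drawing of $Q_{n-1}$ in Subsection 3.2, and a drawing of $K_N$ in Subsection 3.3. The three resulting inequalities are combined in Subsection 3.4.

\subsection{Construction of a drawing of $Q_{n+1}$}

This is the doubling construction that underlies \cite{Madej,FFSV,YWWZ}. We need a version that applies to an arbitrary drawing.

\begin{lemma}\label{lem:double}
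Let $n\ge1$. From any drawing $D$ of $Q_n$ one obtains a drawing of $Q_{n+1}$ with at most $4\nu(D)+(n^2-n+1)2^{n-2}$ crossings.
\end{lemma}

\begin{proof}
Take a small disc around each vertex. Outside the discs, replace each edge by two disjoint curves running close to it, and call them a \emph{bunch}. Every crossing of $D$ becomes four crossings.

On the boundary of the disc of a vertex $u$, choose two points, the top and the bottom, that separate the bunches into groups of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Join these points by a chord. Each bunch has two ends on one of the two arcs from top to bottom. Join the first end to the top and the second to the bottom by chords. Two bunches on the same arc produce exactly one crossing, and the disc contains no other crossings. It therefore contains
$$\binom{\lfloor n/2\rfloor}{2}+\binom{\lceil n/2\rceil}{2}\le\frac{(n-1)^2}{4}$$
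crossings.

Independently for each $u$, toss a fair coin to decide which of the two points is $(u,0)$ and which is $(u,1)$. With probability $\frac12$, the bunch of an edge $uv$ joins $(u,0)$ to $(v,0)$ and $(u,1)$ to $(v,1)$. Otherwise we correct it by interchanging its two curves, at the price of one crossing. We obtain a drawing of $Q_{n+1}$ whose expected number of crossings is at most $4\nu(D)+(n-1)^22^{n-2}+n2^{n-2}$.
\end{proof}

Put
$$b_n=\frac{\crn(Q_n)+(n^2+n+3)2^{n-3}}{4^n}.$$
Since $2(n^2+n+3)-\big((n+1)^2+(n+1)+3\big)=n^2-n+1$, Lemma \ref{lem:double} gives
\begin{equation}\label{eq:mono}
b_{n+1}\le b_n\qquad(n\ge1).
\end{equation}
As $b_1=\frac5{16}$, we have in particular $\crn(Q_n)\le4^n$.

\subsection{Construction of a drawing of $Q_{n-1}$}

\begin{lemma}\label{lem:halve}
There is an absolute constant $C_1$ such that, for every $n\ge3$,
$$4\,\crn(Q_{n-1})\le\crn(Q_n)+C_1\,\frac{\ln^2n}{n^2}\,4^n .$$
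\end{lemma}

The idea is as follows. Identifying two coordinates gives a random subdivision of $Q_{n-1}$ inside $Q_n$ that contains each edge with probability $\frac12$. It keeps a quarter of the crossings, up to a correlation term that depends on the two coordinates. By Lemma \ref{lem:pack}, the crossing relation is close to a union of polynomially many complete bipartite pieces. On such pieces, hypercontractivity bounds the \emph{sum} of all $\binom n2$ correlation terms, so one of them is small.

\begin{proof}
Let $D$ be a good drawing of $Q_n$ with $\nu(D)=\crn(Q_n)\le 4^n$. For an edge $e=xy$ and a set $A$ of edges, put
$$\sigma_S(e)=\frac{\chi_S(x)+\chi_S(y)}2,\qquad \sigma_S(A)=\sum_{e\in A}\sigma_S(e).$$
Thus $\sigma_S(e)=0$ if the direction of $e$ lies in $S$, and $\sigma_S(e)=\pm1$ otherwise. Define
$$\beta_S=\sum_{e}\ \sum_{f\in\X(e)}\sigma_S(e)\sigma_S(f).$$

\medskip
\noindent\textbf{Step 1.} Identifying two coordinates.

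Fix $S=\{i,j\}$. Choose $\omega\in\{1,-1\}$ uniformly at random and let $V_\omega=\{x:\chi_S(x)=\omega\}$. The edges of directions $i$ and $j$ form vertex-disjoint $4$-cycles, which we call \emph{squares}. Each square meets $V_\omega$ in two opposite vertices. In each square, independently and uniformly, choose one of the two paths of length two joining these vertices. Let $H$ consist of the chosen paths and of all edges with both ends in $V_\omega$.

Deleting coordinate $j$ maps $V_\omega$ bijectively onto $V(Q_{n-1})$. The chosen paths correspond to the edges of direction $i$, and the other edges of $H$ to the remaining edges of $Q_{n-1}$. The middle vertices of the paths are distinct and lie outside $V_\omega$. Hence $H$ is a subdivision of $Q_{n-1}$, and $D$ has at least $\crn(Q_{n-1})$ crossings between edges of $H$.

For every edge $e$, whatever its direction,
$$\Pr(e\in H\mid\omega)=\frac{1+\omega\,\sigma_S(e)}2 .$$
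Let $e$ and $f$ cross, so that they have no common end. If they lie in one square, they are opposite sides of it and never both belong to $H$. Otherwise the events $e\in H$ and $f\in H$ are independent given $\omega$. In both cases, averaging over $\omega$ gives
$$\Pr(e,f\in H)\le\frac{1+\sigma_S(e)\sigma_S(f)}4 .$$
We sum this over all crossings, each of which occurs twice in $\beta_S$, and obtain
\begin{equation}\label{eq:beta}
4\,\crn(Q_{n-1})\le\nu(D)+\tfrac12\beta_S\qquad\text{for every }S.
\end{equation}

\medskip
\noindent\textbf{Step 2.} An estimate for a single set of edges.

The following is the standard level-two inequality (see \cite[Section 9.5]{OD}), adapted to sets of edges.

\medskip
\noindent\textbf{Claim A.} {\sl For every $A\subseteq E(Q_n)$ and every $0<\theta\le1$,
$$\Big(\sum_S\sigma_S(A)^2\Big)^{1/2}\le3\Big(1+\ln\frac1\theta\Big)\big(|A|+\theta m\big).$$}

\noindent\textbf{Proof of Claim A.} We may assume that $A\ne\emptyset$. Let $g=\sum_S\sigma_S(A)\chi_S$ and $q=2+\ln(m/|A|)$. Then
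$$\|g\|_2^2=\sum_S\sigma_S(A)^2=\sum_{xy\in A}\frac{g(x)+g(y)}2 .$$
Since $Q_n$ is regular, $\sum_{xy\in E(Q_n)}\frac12(|g(x)|^q+|g(y)|^q)=m\|g\|_q^q$. H\"older's inequality and Lemma \ref{lem:hyper}(i) now give
$$\|g\|_2^2\le|A|^{1-1/q}\,m^{1/q}\,\|g\|_q\le|A|\Big(\frac m{|A|}\Big)^{1/q}(q-1)\|g\|_2 .$$
As $(m/|A|)^{1/q}\le3$, we get $\|g\|_2\le3|A|\big(1+\ln(m/|A|)\big)$. This proves the claim when $|A|\ge\theta m$. When $|A|<\theta m$, use in addition that $z\mapsto z(1+\ln(m/z))$ is increasing on $(0,m]$. \hfill$\square$

\medskip
\noindent\textbf{Step 3.} Choosing the two coordinates.

Put $\delta=n^{-4}$ and $\theta=\delta^{\kappa+1}$, so that $\delta m^2=4^n/(4n^2)$. By Lemma \ref{lem:pack}, there are a partition $E(Q_n)=A_1\cup\dots\cup A_M$ and edge sets $F_1,\dots,F_M$ such that $M\theta\le\delta$ and
$$|\X(e)\bigtriangleup F_t|\le\delta m\qquad\text{for all }e\in A_t .$$
Replacing $\X(e)$ by $F_t$ for each $e\in A_t$ shows that
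\begin{equation}\label{eq:approx}
\beta_S\le\sum_{t=1}^M\sigma_S(A_t)\sigma_S(F_t)+\delta m^2
\qquad\text{and}\qquad
\sum_{t=1}^M|A_t||F_t|\le2\nu(D)+\delta m^2 .
\end{equation}
Using $\sum_t|A_t|=m$ and $|F_t|\le m$, we deduce that
\begin{align*}
\sum_{t=1}^M(|A_t|+\theta m)(|F_t|+\theta m)
&\le2\nu(D)+(\delta+\theta+M\theta+M\theta^2)m^2\\
&\le2\nu(D)+4\delta m^2\ \le\ 3\cdot4^n .
\end{align*}
Sum the first inequality of \eqref{eq:approx} over $S$. For each $t$, apply the Cauchy--Schwarz inequality in $S$, and then Claim A to $A_t$ and to $F_t$. This gives
$$\sum_S\beta_S\le27\big(1+4(\kappa+1)\ln n\big)^2\,4^n+\binom n2\frac{4^n}{4n^2}=O(4^n\ln^2n).$$
Hence some $S$ satisfies $\beta_S\le2C_14^n(\ln^2n)/n^2$, with $C_1$ absolute. The lemma follows from \eqref{eq:beta}.
\end{proof}

\subsection{Construction of a drawing of $K_N$}

We now improve \eqref{eq:embed} by a positive multiple of $N^4$.

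\begin{lemma}\label{lem:complete}
There is an absolute constant $\varepsilon>0$ such that, for all sufficiently large $n$,
$$\crn(K_N)\le\frac{N^2}4\Big(\crn(Q_n)-\varepsilon N^2+\frac{n^2N}2\Big).$$
\end{lemma}

We keep the optimal congestion $N/2$, but route the edges of $K_N$ through subdivisions of the nonplanar graph $Q_4$. A positive proportion of the routes then cross themselves, and their loops can be cut out. To profit from this, we first show that most paths of the relevant kind carry many crossings.

\begin{proof}
Let $D$ be a good drawing of $Q_n$ with $\nu(D)=\crn(Q_n)$. For a vertex $x$ and $B\subseteq[n]$, let $P(x,B)$ be the path from $x$ to $x\oplus B$ that changes the coordinates of $B$ in increasing order. With $c_0$ as in Lemma \ref{lem:sep}, put
$$t=2^{-49},\qquad\tau=\frac t{(128c_0)^2}.$$
Call a path $P$ \emph{light} if $\ell(P)\le\tau N$. A path without edges is light.

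\medskip
\noindent\textbf{Step 1.} Few paths are light.

\medskip
\noindent\textbf{Claim B.} {\sl Let $x$ be a uniformly random vertex and $B$ an independent $\frac18$-random set. If $n$ is sufficiently large, then $P=P(x,B)$ is light with probability at most $\frac1{64}$.}

\medskip
\noindent\textbf{Proof of Claim B.} Let $p(e)$ be the probability that $P$ is light and contains $e$. The path $P$ has an edge of direction $i$ with probability $\frac18$, and by translation invariance this edge is uniform among the $N/2$ edges of that direction. Hence
$$p(e)\le\frac1{4N},\qquad
\sum_ep(e)|\X(e)|=\mathbb E\big[\ell(P)\,\mathbf 1_{P\text{ is light}}\big]\le\tau N .$$

Turn every crossing of $D$ into a vertex, obtaining a planar graph $G$. Give a vertex $v$ of $Q_n$ the weight $1/N$ and the cost $\sum_{e\ni v}p(e)\le n/(4N)$. Give the crossing of $e$ and $f$ the weight $0$ and the cost $p(e)+p(f)\le1/(2N)$. For large $n$, the sum of the squared costs is at most
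$$\frac{n^2}{16N}+\frac1{2N}\sum_ep(e)|\X(e)|\le\frac{n^2}{16N}+\frac\tau2\le\tau .$$
By Lemma \ref{lem:sep}, there is a set $Z\subseteq V(G)$ of cost at most $c_0\sqrt{\tau/t}=\frac1{128}$ such that each component of $G-Z$ contains at most $tN$ vertices of $Q_n$.

Partition $V(Q_n)$ according to these components, putting each vertex of $Q_n$ that lies in $Z$ into a class of its own. For large $n$, every class has at most $tN$ elements. If $P$ is light, then either its ends lie in one class, or it has at least one edge and passes through a point of $Z$. The probability that $P$ is light and of the second kind is at most the cost of $Z$. By Lemma \ref{lem:hyper}(ii), the probability that its ends lie in one class is at most
$$\sum_{\text{classes }U}\Big(\frac{|U|}N\Big)^{8/7}\le t^{1/7}=\frac1{128}.$$
Adding the two bounds proves the claim. \hfill$\square$

\medskip
\noindent\textbf{Step 2.} A random route.

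Choose a vertex $x$ uniformly at random. Independently place each $i\in[n]$ in one of four \emph{blocks} $B_1,\dots,B_4$, with probability $\frac18$ each, or in none of them, with probability $\frac12$. Regard the subsets $s$ of $[4]$ as the vertices of $Q_4$, and put $x_s=x\oplus\bigcup_{j\in s}B_j$. To the edge of $Q_4$ from $s$ to $s\cup\{j\}$, where $j\notin s$, assign the path $P(x_s,B_j)$. We call these $32$ paths the \emph{sides}.

If all blocks are nonempty, the sides form a subdivision of $Q_4$. Indeed, an inner vertex of $P(x_s,B_j)$ differs from $x$ on the blocks indexed by $s$ and on a nonempty proper part of $B_j$, so it determines $s$ and $j$. Each $x_s$ is uniform and independent of the blocks, so every side has the distribution in Claim B. Consequently,
\begin{equation}\label{eq:nolight}
\Pr(\text{no side is light})\ge1-\frac{32}{64}=\frac12 .
\end{equation}
If no side is light, then all blocks are nonempty.

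Next choose, uniformly and independently, a vertex $s$ of $Q_4$ and an ordering of $[4]$; there are $16\cdot24=384$ choices. They determine a path of length four in $Q_4$ from $s$ to its complement. The \emph{route} $W$ is the concatenation of the corresponding sides $R_1,R_2,R_3,R_4$, and we keep this division as part of $W$. It changes each coordinate at most once, so it is a path of $Q_n$.

The union of the blocks is a uniformly random subset of $[n]$. Hence the two ends of $W$ are independent and uniform, and $W$ uses each direction with probability $\frac12$. By translation invariance,
\begin{equation}\label{eq:load}
\Pr(e\in W)=\frac1N\qquad\text{for every edge }e .
\end{equation}
Call $W$ \emph{reducible} if an edge of $R_1$ crosses an edge of $R_3\cup R_4$ in $D$.

\medskip
\noindent\textbf{Claim C.} {\sl If all blocks are nonempty, then at least one of the $384$ choices gives a reducible route.}

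\medskip
\noindent\textbf{Proof of Claim C.} The graph $Q_4$ contains a subdivision of $K_5$ with branch vertices $\emptyset,\{1\},\{2\},\{3\},\{4\}$. Here $\emptyset$ is joined to $\{j\}$ by an edge, and $\{j\}$ is joined to $\{k\}$ through $\{j,k\}$. Two edges of this $K_5$ without a common end are represented by disjoint paths that use disjoint sets of directions. By Lemma \ref{lem:K5}, there are therefore two disjoint edges $h,h'$ of $Q_4$, with different directions $j,k$, whose sides cross in $D$.

Let $z$ be the end of $h$ that agrees with $h'$ in coordinate $j$, and let $z'$ be the end of $h'$ that agrees with $h$ in coordinate $k$. Then $z$ and $z'$ are distinct and agree in coordinates $j$ and $k$. Walk along $h$ to $z$, then in one or two steps to $z'$, then along $h'$, and finally change the remaining coordinate if there is one. This walk changes every coordinate exactly once. Its first edge is $h$, and its third or fourth edge is $h'$. \hfill$\square$

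\medskip
Claim C and \eqref{eq:nolight} give
\begin{equation}\label{eq:gain}
\mathbb E\big[\ell(R_2)\,\mathbf 1_{W\text{ is reducible}}\big]\ge\frac12\cdot\frac1{384}\cdot\tau N=\frac{\tau N}{768}.
\end{equation}

\medskip
\noindent\textbf{Step 3.} Drawing $K_N$.

For each unordered pair of distinct vertices, independently choose a route from the distribution of $W$ conditioned on having this pair as its ends. Each pair occurs as the set of ends of $W$ with probability $2/N^2$. So by \eqref{eq:load}, the expected number of chosen routes through any edge is $N/2$. Let $r(e)$ be the expected number of chosen routes that are reducible and contain $e$ in their second side. Then $0\le r(e)\le N/2$, and \eqref{eq:gain} gives
\begin{equation}\label{eq:r}
\sum_er(e)|\X(e)|\ge\frac{N^2}2\cdot\frac{\tau N}{768}.
\end{equation}

Take a small disc around each vertex of $D$ and a thin strip along each edge. Draw every chosen route as a curve, as follows. The curves that follow one edge are pairwise disjoint within its strip. Where two strips cross, each curve of the one crosses each curve of the other once. Inside a disc, a curve is a radius if it ends there, and otherwise a chord avoiding the center. We may assume that no three curves cross at one point.

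The curve of a reducible route crosses itself at a point where $R_1$ meets $R_3\cup R_4$. Cut out the loop at such a point. This deletes the entire part of the curve that follows $R_2$, and it creates no new crossing. Remove all remaining self-crossings in the same way. The result is a drawing of $K_N$, whose crossings we count in two groups.

First consider a crossing of $D$, formed by $e$ and $f$. The expected number of curves that retain a part along $e$ is at most $N/2-r(e)$, and similarly for $f$. Distinct routes are independent, so the expected number of crossings at this place is at most
$$\Big(\frac N2-r(e)\Big)\Big(\frac N2-r(f)\Big)\le\frac{N^2}4-\frac N4\big(r(e)+r(f)\big).$$
Here we used $r(e)r(f)\le\frac N4(r(e)+r(f))$. By \eqref{eq:r}, the sum over all crossings of $D$ is at most
$$\frac{N^2}4\nu(D)-\frac N4\sum_er(e)|\X(e)|\le\frac{N^2}4\Big(\nu(D)-\frac{\tau N^2}{1536}\Big).$$

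Now consider a disc. Each route visits it at most once, and two curves cross at most once in it. The expected number of routes that visit it is at most $nN/2$. By independence, its expected number of crossings is at most $\frac12(nN/2)^2$. The $N$ discs therefore contribute at most $\frac{N^2}4\cdot\frac{n^2N}2$.

Adding the two contributions proves the lemma with $\varepsilon=\tau/1536$.
\end{proof}

\subsection{Calculations for the constant $\gamma$}

Put $a_n=\crn(Q_n)/4^n$. By \eqref{eq:mono}, the positive sequence $b_n$ is nonincreasing, so it has a limit $\gamma$. Since $b_n-a_n\to0$, also $a_n\to\gamma$. The inequality $b_n\ge\gamma$ is the left inequality of Theorem \ref{thm:main}.

Lemma \ref{lem:halve} says that $a_{k-1}\le a_k+C_1(\ln^2k)/k^2$ for $k\ge3$. Summing over $k>n$, we obtain, for every $n\ge2$,
$$a_n\le\gamma+C_1\sum_{k>n}\frac{\ln^2k}{k^2}\le\gamma+C\,\frac{\ln^2n}n$$
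with $C$ absolute. This is the right inequality.

Finally, divide the inequality of Lemma \ref{lem:complete} by $N^4/4$ and let $n\to\infty$. Lemma \ref{lem:HH} gives
$$\gamma\ge\varepsilon+4\lim_{N\to\infty}\frac{\crn(K_N)}{N^4}=\varepsilon+\frac1{16},$$
while \eqref{eq:YWWZ} gives $\gamma\le\frac{26695}{172032}$. This completes the proof of Theorem \ref{thm:main}. \hfill$\square$

\section{Concluding remarks}

We first record three consequences. None of them needs the Harary--Hill theorem, which was used only in the last display; the bound of \cite{SV} already gives $\gamma>0$.

\begin{itemize}
\item[(i)] \emph{The constant $\gamma$ is computable.} It lies in the interval $[\,a_n-C(\ln^2n)/n,\ b_n\,]$, whose length tends to $0$, and $\crn(Q_n)$ can be found by a finite search.

\item[(ii)] \emph{Consecutive crossing numbers have ratio tending to $4$.} By Lemmas \ref{lem:double} and \ref{lem:halve},
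$$\frac{\crn(Q_{n+1})}{\crn(Q_n)}=4+O\Big(\frac{\ln^2n}{n^2}\Big).$$

\item[(iii)] \emph{Recursive constructions suffice.} Start from an optimal drawing of $Q_k$ and apply Lemma \ref{lem:double} repeatedly. For every $n\ge k$ this gives a drawing of $Q_n$ with at most $b_k4^n-(n^2+n+3)2^{n-3}$ crossings. By Theorem \ref{thm:main}, this exceeds $\crn(Q_n)$ by at most $(b_k-\gamma)4^n=O(\frac{\ln^2k}k)4^n$, uniformly in $n$.
\end{itemize}

Our results do not locate $\gamma$ numerically. The constant $C$ depends on the Ramsey-type bound behind Lemma \ref{lem:pack}, so (i) is not a practical method. The number $\varepsilon$ in Lemma \ref{lem:complete} is too small to be of numerical interest; its role is to show that the embedding bound is not the truth. Determining $\gamma$ remains the main open problem.

The second term of \eqref{eq:EG} is asymptotic to $-n^22^{n-3}$, and so is the second term on the left of Theorem \ref{thm:main}. It is natural to ask whether Erd\H{o}s and Guy were right about this term, that is, whether
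$$\crn(Q_n)=\gamma\,4^n-(1+o(1))\,n^22^{n-3}.$$
Theorem \ref{thm:main} gives the lower bound in this formula. We close with a comparison of the bounds on the coefficient of $4^n$.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Source & Lower bound & Upper bound\\ \hline
Madej \cite{Madej} & & $1/6$\\ \hline
S\'ykora and Vr\v{t}o \cite{SV} & $1/20$ & \\ \hline
Faria, de Figueiredo, S\'ykora and Vr\v{t}o \cite{FFSV} & & $5/32=0.15625$\\ \hline
Yang, Wang, Wang and Zhou \cite{YWWZ} & & $26695/172032<0.15518$\\ \hline
Inequality \eqref{eq:embed} with \cite{OpenAI} & $1/16$ & \\ \hline
This paper, numerical bound & $>1/16$ & \\ \hline
This paper, for every $k\ge2$ & $a_k-C(\ln^2k)/k$ & $b_k$\\ \hline
\end{tabular}
\caption{Bounds on $\gamma=\lim\crn(Q_n)/4^n$}
\end{table}

\end{document}
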